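\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bcal}{{\mathcal{B}}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{outline}{Outline}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Fill-ins and inverse mean curvature flow]{Fill-ins of nonnegative scalar curvature, inverse mean curvature flow, and quasi-local mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui defined a quasi-local mass by asking how far the mean curvature of a surface can be scaled up before the surface ceases to bound a region of nonnegative scalar curvature. He asked whether this mass is monotone under some flow. We prove that it is monotone under inverse mean curvature flow. Unlike Geroch's monotonicity of the Hawking mass, the result does not rest on the Gauss--Bonnet theorem. It holds in every dimension $n\geq 3$, for hypersurfaces with any topology and any number of components, and between any two smooth leaves of the Huisken--Ilmanen weak flow. For the flow out of a collection of black holes, the mass is at least the Penrose bound for their total area.

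We also show that the mass can decrease under other outward motions, and that it can be positive on a static vacuum ball.
\end{abstract}

\maketitle

\section{Introduction}
On a totally geodesic slice of a spacetime, nonnegative energy density amounts to nonnegative scalar curvature. A quasi-local mass assigns a number to a closed surface in such a slice. One would like this number to be nonnegative, and to increase as the surface moves outward in a suitable way.

The standard model for the second property is the Hawking mass. Geroch \cite{geroch} found that it is nondecreasing under inverse mean curvature flow, and Huisken and Ilmanen \cite{imcf} extended this to a weak flow to prove the Riemannian Penrose inequality for a single black hole. Geroch's calculation uses the Gauss--Bonnet theorem, which confines it to connected surfaces in 3-manifolds. The Penrose inequality for several black holes, and in higher dimensions, was instead obtained from Bray's conformal flow of metrics \cite{bray,bray_lee,bi_zhu}. Moreover, the Hawking mass is negative on every non-round surface in $\R^3$.

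In this paper we show that the mass introduced by Jauregui \cite{jauregui} obeys Geroch's monotonicity with none of these limitations. We recall his definitions, extended to arbitrary dimension and topology. Metrics and functions are smooth unless we say otherwise, and throughout
$$n\geq 3,\qquad k=n-1,\qquad \theta=\frac{k-1}{k}.$$

\begin{definition}
\textbf{Bartnik data} $\Bcal=(\Sigma,\gamma,H)$ consist of a closed $k$-manifold $\Sigma$, possibly disconnected, a Riemannian metric $\gamma$, and a function $H>0$. A \textbf{valid fill-in} of $\Bcal$ is a compact Riemannian $n$-manifold $(\Omega,g)$ of nonnegative scalar curvature with $\partial\Omega=\Sigma\sqcup S$, where $\Sigma$ has induced metric $\gamma$ and outward mean curvature $H$, and $S$ is minimal or empty.
\end{definition}
With our sign convention, the unit ball in $\R^n$ has $H=k$. Components of $\Omega$ that do not meet $\Sigma$ may always be discarded.

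\begin{definition}
The \textbf{critical parameter} $\lambda_0(\Bcal)\in[0,\infty]$ is the supremum of those $\lambda>0$ for which $(\Sigma,\gamma,\lambda H)$ has a valid fill-in (zero if there are none). The \textbf{mass} of $\Bcal$ is
$$m(\Bcal)=\frac12\left(\frac{|\Sigma|_\gamma}{\omega_k}\right)^{\theta}\left(1-\frac{1}{\lambda_0(\Bcal)^2}\right),$$
where $\omega_k$ is the area of the unit $k$-sphere.
\end{definition}
For a hypersurface $\Sigma$ of positive mean curvature, $\lambda_0(\Sigma)$ and $m(\Sigma)$ refer to the induced data. Note that $m(\Bcal)\geq0$ whenever $\Bcal$ has a valid fill-in.

For 2-spheres of positive Gauss curvature, Jauregui proved that $0<\lambda_0<\infty$, that $m$ has the expected value on the centered spheres of the Schwarzschild manifold, and that $m$ is at most the Brown--York mass if a valid fill-in exists. These facts use the theorem of Shi and Tam \cite{shi_tam}. Fill-ins with prescribed mean curvature were studied further in \cite{jmt,wang_wei}, among other places, and different masses based on fill-ins appear in \cite{bray,mantoulidis_miao,fhh}.

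The first of the two open problems in \cite{jauregui} asks whether $m$ is monotone under some flow. Our main result, Theorem \ref{thm_main}, answers it: \emph{in a manifold of nonnegative scalar curvature, the mass of the boundary of a compact region is nondecreasing under inverse mean curvature flow.}

Since the supremum defining $\lambda_0$ is not known to be attained, we do not try to differentiate it. We instead deform the region swept out by the flow so as to remove a prescribed amount of mass from it, while keeping the scalar curvature nonnegative. The deformation is a stretch normal to the leaves, followed by a conformal change. Stretching the lapse of a foliation goes back to Bartnik \cite{bartnik_qs}, and is used in \cite{shi_tam,jauregui}. Related deformations of a metric in one direction occur in the work of Bray and Khuri \cite{bray_khuri} and, combined with a conformal factor, in recent work on the spacetime Penrose inequality \cite{openai}. In those papers the factors solve coupled elliptic systems. Here they are explicit functions of the flow time.

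\begin{outline}
Section \ref{sec_fill_ins} collects some properties of $\lambda_0$. In section \ref{sec_monotonicity} we state the main theorem and prove it for classical flows. Section \ref{sec_weak} treats the weak flow, including the flow out of several black holes (Theorem \ref{thm_horizon}). Section \ref{sec_examples} contains examples. One is a static vacuum ball of positive mass (Theorem \ref{thm_static}), whose existence was also left open in \cite{jauregui}. We end with the questions that remain.
\end{outline}

\section{Fill-ins and the critical parameter}
\label{sec_fill_ins}
We use the following result of Brendle, Marques, and Neves \cite[Theorem 5]{bmn}. Suppose two metrics $g_1,g_2$ on a compact manifold agree at all boundary points, and $H_{g_1}>H_{g_2}$. Given $\delta>0$ and a neighborhood of the boundary, there is a metric equal to $g_1$ outside this neighborhood, equal to $g_2$ near the boundary, and with scalar curvature at least $\min(R_{g_1},R_{g_2})-\delta$. The construction is local, so it can be applied along any union of boundary components. The next lemma is a standard consequence (cf.\ \cite[appendix C]{jauregui}).

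\begin{lemma}
\label{lemma_glue}
Let $\Omega$ be a valid fill-in of $(\Sigma,\gamma,H_1)$. Let $(W,g_2)$ be compact with positive scalar curvature, and suppose $(\Sigma,\gamma)$ is a union of components of $\partial W$, with mean curvature $H_2<H_1$ in the direction pointing into $W$. Then $g_2$ extends to a metric of positive scalar curvature on $\Omega\cup_\Sigma W$ for which $\partial\Omega\sm\Sigma$ is minimal.
\end{lemma}
\begin{proof}
On $\Omega$, solve $\Delta v=-1$ with $v=0$ on $\Sigma$ and Neumann conditions on the rest of the boundary. For small $\delta>0$, the conformal factor $(1+\delta v)^{4/(n-2)}$ makes the scalar curvature positive and preserves the other hypotheses, with $H_1$ changed slightly. Call the new metric $g_1$. Join the two manifolds using their geodesic collars, so that $g_1=g_2$ at points of $\Sigma$. Now extend $g_2$ smoothly over $\Omega$, and apply the result above in a neighborhood of $\Sigma$ on which $R_{g_2}>0$.
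\end{proof}

\begin{prop}
\label{prop_lambda}
The critical parameter has the following properties.
\begin{enumerate}
\item (scaling) $\lambda_0(\Sigma,c^2\gamma,\mu H/c)=\lambda_0(\Sigma,\gamma,H)/\mu$ for constants $c,\mu>0$.
\item (order) If $H'\leq H$, then $\lambda_0(\Sigma,\gamma,H')\geq\lambda_0(\Sigma,\gamma,H)$.
\item (continuity) $\lambda_0$ is continuous under smooth convergence of Bartnik data.
\item (cobordism) Let $W$ be compact with nonnegative scalar curvature and $\partial W=\Sigma^-\sqcup\Sigma^+$. Suppose $\Sigma^\pm$ carry Bartnik data $\Bcal^\pm$, the normal pointing into $W$ on $\Sigma^-$ and out of $W$ on $\Sigma^+$. If $\lambda_0(\Bcal^-)>1$, then $\lambda_0(\Bcal^+)\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Scaling:} Rescale the fill-ins.

\emph{Order:} Suppose $(\Sigma,\gamma,H_1)$ has a valid fill-in and $0<H_2<H_1$. On $\Sigma\times[0,\tau]$ consider
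\begin{equation}
\label{eq_collar}
(H_2^2-Ct)^{-1}dt^2+e^{2t/k}\gamma .
\end{equation}
The leaves have mean curvature $(H_2^2-Ct)^{1/2}$. By (\ref{eq_foliation}), the scalar curvature is positive if $C$ is large and then $\tau$ is small. Apply Lemma \ref{lemma_glue} and remove the collar again. This gives a valid fill-in of $(\Sigma,\gamma,H_2)$, and (2) follows.

\emph{Continuity:} Fix $\Bcal=(\Sigma,\gamma,H)$ and $0<\mu'<\mu$. Take $H_2=\frac12(\mu+\mu')H$ in (\ref{eq_collar}), with $\tau$ so small that the outer mean curvature exceeds $\mu'H$. Let $\Bcal_1,\Bcal_2$ be data near $\Bcal$, with metrics $\gamma_1,\gamma_2$. A small perturbation of the collar induces $\gamma_1$ and $e^{2\tau/k}\gamma_2$ on its two ends, and retains all the strict inequalities. By Lemma \ref{lemma_glue}, (1), and (2), $\lambda_0(\Bcal_1)>\mu$ implies $\lambda_0(\Bcal_2)\geq\mu'$. The choices $\Bcal_1=\Bcal$ and $\Bcal_2=\Bcal$ give lower and upper semicontinuity.

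\emph{Cobordism:} Discard any closed components of $W$. An arbitrarily small conformal change, equal to 1 on $\partial W$, makes the scalar curvature positive. Attach a valid fill-in of $(\Sigma^-,\gamma^-,\mu H^-)$ with $\mu>1$, using Lemma \ref{lemma_glue}. We obtain valid fill-ins of $(\Sigma^+,\gamma^+,H')$ with $H'$ arbitrarily close to $H^+$, and (1) and (2) finish the proof.
\end{proof}

\section{Monotonicity of the mass}
\label{sec_monotonicity}
A \emph{classical} inverse mean curvature flow is a smooth family of closed hypersurfaces $\Sigma_t$ with $H>0$ that moves with normal speed $1/H$. Its area satisfies $|\Sigma_t|=e^{t-s}|\Sigma_s|$.

For the \emph{weak} flow, let $(M,g)$ be complete, connected, and noncompact, with nonempty compact boundary. Assume there is a proper weak subsolution in the sense of \cite{imcf}, as there is when $M$ is asymptotically flat. Huisken and Ilmanen \cite[Theorem 3.1]{imcf} construct\footnote{They work outside a precompact set in a complete manifold. Joining two copies of $M$ by $\partial M\times[0,1]$ puts us in that setting.} the unique proper, locally Lipschitz weak solution $w\geq0$ of
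$$\Div\frac{\nabla w}{|\nabla w|}=|\nabla w|,\qquad w|_{\partial M}=0.$$
Let $\Sigma_t$ be the inner boundary of the closure of $\{w>t\}$. We call $t$ a \emph{smooth time} if $\Sigma_t$ is a smooth hypersurface with $H>0$. These are exactly the times at which $m(\Sigma_t)$ is defined. We need three facts from \cite{imcf}, none of which restricts the dimension.
\begin{enumerate}[(a)]
\item On each compact subset of $M$, $w$ is the uniform limit of smooth functions $w_j$ with uniformly bounded gradients, vanishing on $\partial M$ and solving
\begin{equation}
\label{eq_regularized}
\Div\frac{\nabla w_j}{\sqrt{|\nabla w_j|^2+\epsilon_j^2}}=\sqrt{|\nabla w_j|^2+\epsilon_j^2},\qquad \epsilon_j\to0^+.
\end{equation}
If $\partial M$ is minimal, then $|\nabla w_j|\to0$ uniformly on $\partial M$ (Lemma 3.4 and the proof of Theorem 3.1).
\item $|\Sigma_t|=e^{t-s}|\Sigma_s|$. If $\partial M$ is outer-minimizing, meaning that no enclosing hypersurface has less area, then $|\Sigma_t|=e^t|\partial M|$ (Property 1.4 and Lemma 1.6).
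\item After a smooth time, the weak flow agrees with the classical flow for a short while (Property 1.4 and Lemma 2.4).
\end{enumerate}

\begin{thm}
\label{thm_main}
Let $\Sigma_t$ be a classical or weak inverse mean curvature flow in an $n$-manifold of nonnegative scalar curvature, and let $s<t$ be smooth times. If $m(\Sigma_s)>0$, then
\begin{equation}
\label{eq_main}
m(\Sigma_t)\geq m(\Sigma_s).
\end{equation}
In particular, suppose the leaves enclose compact regions of nonnegative scalar curvature whose remaining boundary is minimal or empty. Then $m(\Sigma_t)$ is nonnegative and nondecreasing on the set of smooth times.

If the flow is classical with connected leaves and $1<\lambda_0(\Sigma_s)<\infty$, then (\ref{eq_main}) is strict unless the region swept out from $s$ to $t$ is scalar-flat and all of its leaves are totally umbilic.
\end{thm}
The weak flow may become singular, jump, and change topology between $s$ and $t$. The second assertion follows from the first, because the enclosed regions are valid fill-ins.

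We will use the following functions of time. On an interval where $0<q<1$, let
\begin{equation}
\label{eq_functions}
q=q_0e^{-\theta t},\qquad \lambda=(1-q)^{-1/2},\qquad b=(1-q)^{1/(n-2)},\qquad \beta=k\log b,
\end{equation}
with $q_0$ a constant. They satisfy
\begin{equation}
\label{eq_odes}
q'=-\theta q,\qquad \beta'=q\lambda^2=\lambda^2-1,\qquad 2\lambda'/\lambda=-\theta q\lambda^2.
\end{equation}
Since $|\Sigma_t|^\theta q(t)$ is constant, (\ref{eq_main}) follows once we show, for every choice of $q_0$, that
\begin{equation}
\label{eq_goal}
\lambda_0(\Sigma_s)>\lambda(s)\quad\Longrightarrow\quad\lambda_0(\Sigma_t)\geq\lambda(t).
\end{equation}

\subsection{The classical flow}
Pulled back by a classical flow, the metric takes the form $g=H^{-2}dt^2+\gamma_t$. Let $\mathring A$ be the trace-free second fundamental form of the leaves. The key to the paper is the following identity.

\begin{prop}
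\label{prop_identity}
The metric
\begin{equation}
\label{eq_tilde}
\tilde g=b^2\left(\lambda^2H^{-2}dt^2+\gamma_t\right)
\end{equation}
induces the data $(b^2\gamma_t,\lambda H/b)$ on $\Sigma_t$, and
$$b^2R_{\tilde g}=R_g+q|\mathring A|^2.$$
\end{prop}
\begin{proof}
The unit normal is $\tilde\nu=(b\lambda)^{-1}H\partial_t$, and the area element has logarithmic derivative $1+\beta'=\lambda^2$. Thus $\tilde H=\lambda H/b$. By (\ref{eq_odes}),
$$2b^2\tilde\nu(\tilde H)=\partial_t(H^2)+2\left(\frac{\lambda'}{\lambda}-\frac{\beta'}{k}\right)H^2=2\nu(H)-\frac{k+1}{k}(\lambda^2-1)H^2.$$
Therefore
$$b^2\left(2\tilde\nu(\tilde H)+\tfrac{k+1}{k}\tilde H^2\right)=2\nu(H)+\tfrac{k+1}{k}H^2.$$
Now compare formula (\ref{eq_foliation}) for the two metrics, writing $H^2+|A|^2=\frac{k+1}{k}H^2+|\mathring A|^2$. Since $b$ and $\lambda$ are constant on each leaf, the first two terms of (\ref{eq_foliation}) are multiplied by $b^{-2}$. The only term left is $-|\mathring A|^2$, which is multiplied by $(b\lambda)^{-2}=b^{-2}(1-q)$.
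\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for classical flows]
Equip $W=\Sigma\times[s,t]$ with $\tilde g$, which has nonnegative scalar curvature. By scaling, its two ends have critical parameters $\lambda_0(\Sigma_s)/\lambda(s)$ and $\lambda_0(\Sigma_t)/\lambda(t)$. So (\ref{eq_goal}) is the cobordism property of Proposition \ref{prop_lambda}.

For the last assertion, choose $q_0$ so that $\lambda(s)=\lambda_0(\Sigma_s)$, and suppose $R_{\tilde g}\not\equiv0$. Solve $c_n\Delta_{\tilde g}u=R_{\tilde g}u$ with $u=1$ on $\partial W$, where $c_n=4k/(k-1)$. By the maximum principle, $u$ has positive outward derivative on $\partial W$. For small $\delta>0$, the metric $(1-\delta+\delta u)^{4/(n-2)}\tilde g$ has nonnegative scalar curvature and the same boundary metric. Its mean curvature is strictly smaller than that of $\tilde g$ on $\Sigma_s$, and strictly larger on $\Sigma_t$. Proposition \ref{prop_lambda} now gives $\lambda_0(\Sigma_t)>\lambda(t)$.
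\end{proof}

\section{The weak flow}
\label{sec_weak}
For a weak flow, (\ref{eq_tilde}) is not even defined where $\nabla w=0$. The idea is to replace it by a smooth metric built from a solution of (\ref{eq_regularized}). Its scalar curvature need not be nonnegative, but it is bounded below by the divergence of a small vector field, up to a small constant. A conformal change removes this error with little effect on the boundary data.

\subsection{A regularized deformation}
In this subsection only, $w$ denotes a smooth solution of (\ref{eq_regularized}) with parameter $\epsilon>0$. Assume it takes values in a compact interval $I$ on which $0<q<1$, and evaluate the functions (\ref{eq_functions}) at $w$. Let
$$h=\sqrt{|\nabla w|^2+\epsilon^2},\qquad X=\frac{\nabla w}{h},\qquad \sigma=\frac{\epsilon}{h},\qquad \psi^2=1+(\lambda^2-1)\sigma^2.$$
Then $\Div X=h$, $|X|^2=1-\sigma^2$, and $X(w)=(1-\sigma^2)h$. Define smooth metrics $\ol g$ and $\tilde g_\epsilon$ by
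$$\ol g^{-1}=g^{-1}-q\,X\otimes X,\qquad \tilde g_\epsilon=b^2\psi^{2/k}\,\ol g.$$
Since $g\leq\ol g\leq\lambda^2g$ and $1\leq\psi\leq\lambda$, they are equivalent to $g$ uniformly in $\epsilon$.

\begin{prop}
\label{prop_regularized}
Suppose $R_g\geq0$. There are a smooth function $\Phi$ on $I\times[0,1]$ and a constant $C$, depending only on $n$, $q_0$, and $I$, such that
$$R_{\tilde g_\epsilon}\,dV_{\tilde g_\epsilon}\geq\left(\Div_gY-C\epsilon^2\right)dV_g,\qquad Y=\epsilon\,\Phi(w,\sigma)X.$$
\end{prop}
\begin{proof}
Call a function \emph{negligible} if it has the form
$$\epsilon F_1(w,\sigma)X(\sigma)+\epsilon^2F_2(w,\sigma),$$
where $F_1,F_2$ are smooth on $I\times[0,1]$ and depend only on $n$ and $q_0$. We write $\simeq$ and $\gtrsim$ for equality and inequality up to a negligible function. These relations may be multiplied by smooth positive functions of $(w,\sigma)$. Because $\sigma h=\epsilon$,
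\begin{equation}
\label{eq_negligible}
\sigma^2h^2\simeq0,\qquad \sigma^2X(h)=-\sigma hX(\sigma)\simeq0,\qquad hX(\psi)\simeq0.
\end{equation}

\emph{Step 1: a metric on $M\times\R$.} As in \cite{imcf}, consider the level sets $N$ of $w-\epsilon z$ in $(M\times\R,g+dz^2)$. They have unit normal $\nu=X-\sigma\partial_z$, mean curvature $h$, and lapse $1/h$. Let $A$ be their second fundamental form, and set
$$G=g+dz^2+(\lambda^2-1)\,\nu^\flat\otimes\nu^\flat.$$
This changes the lapse to $\lambda/h$ and leaves the metrics on the $N$ unchanged. By (\ref{eq_foliation}),
\begin{equation}
\label{eq_RG}
\begin{split}
R_G={}&R_g+q\left(2X(h)+h^2+|A|^2\right)+2\lambda^{-3}hX(\lambda)\\
&-2\lambda^{-1}\Delta_N\lambda+4\langle\nabla^N\log\lambda,\nabla^N\log h\rangle.
\end{split}
\end{equation}
Let $Z=\partial_z+\sigma\nu$ be the part of $\partial_z$ tangent to $N$. It satisfies $|Z|^2=1-\sigma^2$, and acts as $\sigma X$ on functions independent of $z$. We have $\nabla^Nw=\epsilon Z$ and $\Delta_Nw=\epsilon\Delta_Nz=\epsilon h\sigma=\epsilon^2$. Hence
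$$\Delta_N\lambda\simeq0,\qquad\langle\nabla^Nw,\nabla^N\log h\rangle=\sigma^2X(h)\simeq0,$$
so the second line of (\ref{eq_RG}) is negligible. Also $2\lambda^{-3}hX(\lambda)\simeq-\theta qh^2$.

To estimate $|A|^2$, let $P=\gamma_N-Z^\flat\otimes Z^\flat$, where $\gamma_N$ is the induced metric. Since $\dim N=k+1$, we have $|P|^2=k+\sigma^4$. Since $A(Z,Z)=Z\langle\nu,\partial_z\rangle=-\sigma X(\sigma)$, we have $\langle A,P\rangle=h+\sigma X(\sigma)$. Expanding $|A-\frac hkP|^2\geq0$ gives
$$|A|^2\geq\frac{2h}{k}\big(h+\sigma X(\sigma)\big)-\frac{h^2}{k^2}(k+\sigma^4)\simeq\frac{h^2}{k}.$$
Using $1-\theta=1/k$, we conclude
\begin{equation}
\label{eq_step1}
R_G\gtrsim R_g+2qX(h)+\tfrac2kqh^2.
\end{equation}

\emph{Step 2: descent to $M$.} The metric $G$ is invariant under translation in $z$. Its inverse is $(g+dz^2)^{-1}-q\,\nu\otimes\nu$, and $G(\partial_z,\partial_z)=\psi^2$. It follows that $G=\ol g+\psi^2(dz+\alpha)^2$ for a 1-form $\alpha$ on $M$. With $\eta=\log\psi$, formula (\ref{eq_kk}) gives
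$$R_{\ol g}-2\Delta_{\ol g}\eta\geq R_G+2|d\eta|^2_{\ol g}.$$
Since $\tilde g_\epsilon=e^{2(\beta+\eta)/k}\ol g$ and $\theta<2$, formula (\ref{eq_conformal}) then gives
\begin{equation}
\label{eq_step2}
b^2\psi^{2/k}R_{\tilde g_\epsilon}\geq R_G-2\Delta_{\ol g}\beta-\theta|d\beta|_{\ol g}^2-2\theta\langle d\beta,d\eta\rangle_{\ol g}.
\end{equation}

\emph{Step 3: cancellation.} We have $1-q|X|^2=\psi^2/\lambda^2$. Therefore $dV_{\ol g}=(\lambda/\psi)\,dV_g$, and the $\ol g$-gradient of $\beta$ is $q\psi^2hX$. By (\ref{eq_odes}) and (\ref{eq_negligible}),
\begin{align*}
\langle d\beta,d\eta\rangle_{\ol g}&\simeq0,\qquad\qquad |d\beta|^2_{\ol g}\simeq q^2\lambda^2h^2,\\
\Delta_{\ol g}\beta=\frac{\psi}{\lambda}\Div(\lambda q\psi hX)&\simeq q\big(X(h)+h^2\big)+\frac{(\lambda q)'}{\lambda}h^2\\
&=qX(h)+\tfrac1kqh^2-\tfrac\theta2q^2\lambda^2h^2.
\end{align*}
Substitute these and (\ref{eq_step1}) into (\ref{eq_step2}). The terms in $X(h)$ and $h^2$ cancel, leaving $b^2\psi^{2/k}R_{\tilde g_\epsilon}\gtrsim R_g\geq0$.

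\emph{Step 4: the error term.} The ratio $dV_{\tilde g_\epsilon}/dV_g$ is a smooth positive function of $(w,\sigma)$. So we have shown
$$R_{\tilde g_\epsilon}dV_{\tilde g_\epsilon}\geq\left(\epsilon F_1X(\sigma)+\epsilon^2F_2\right)dV_g$$
for some $F_1,F_2$ as above. Let $\Phi(w,\sigma)=\int_0^\sigma F_1(w,x)\,dx$. Then
$$\Div(\epsilon\Phi X)=\epsilon F_1X(\sigma)+\epsilon h\left(\Phi+(1-\sigma^2)\partial_w\Phi\right).$$
The last term is $O(\epsilon h\sigma)=O(\epsilon^2)$, which completes the proof.
\end{proof}

\subsection{Convergence near smooth leaves}
We return to the weak solution $w$ and its approximations $w_j$.

\begin{lemma}
\label{lemma_convergence}
Suppose $w$ is smooth with $\nabla w\neq0$ on an open subset $U$ of the interior of $M$. Then $w_j\to w$ smoothly on compact subsets of $U$.
\end{lemma}
We use Wang's parabolic version \cite[Theorem 1.1]{wang} of Savin's theorem on small solutions \cite{savin}. Consider $\partial_t\varphi=F(D^2\varphi,D\varphi,\varphi,y,t)$ on a parabolic cylinder, where $F$ is nondecreasing in its first argument. Suppose zero is a solution, and $F$ is smooth and uniformly elliptic in a neighborhood of the jets of zero. Then every solution of sufficiently small supremum norm obeys an interior $C^{2,\alpha}$ bound. The constants depend on $F$ only through its restriction to that neighborhood.

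\begin{proof}
Let $v_j=w_j-\epsilon_jz$. Its level sets in $U\times\R$ move smoothly by inverse mean curvature. Their unit normal $\nu_j$ satisfies $\epsilon_j\leq\Div\nu_j\leq C$ locally. Near a given point, choose coordinates $(y,r)$ with $y$ in a ball of $\R^n$ and $r=w$. In this chart, $|v_j-r|<\delta_j$ for some $\delta_j\to0$.

Let $t_j\to t$, an interior value of $r$, and let $N_j=\{v_j=t_j\}$. This hypersurface lies in the slab $|r-t_j|<\delta_j$ and separates its two faces. For any smaller ball $B$, apply the divergence theorem to $\nu_j$ on $\{v_j>t_j,\ r<t_j+\delta_j,\ y\in B\}$. We find
$$|N_j\cap\{y\in B\}|\leq|\{r=t,\ y\in B\}|+o(1).$$
By lower semicontinuity of perimeter, the area measures of the $N_j$ converge to that of $\{r=t\}$, with multiplicity one. The mean curvatures are bounded, so by Allard's theorem \cite{allard} the convergence is graphical and $C^1$ in the interior. The sequence $t_j$ was arbitrary. Hence, in a smaller chart and for large $j$, the level sets of $v_j$ are graphs $r=t+\varphi_j(y,t)$, with $\varphi_j$ smooth and $|\varphi_j|<\delta_j$.

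These functions solve $\partial_t\varphi=|dr-d_y\varphi|/\mathcal H-1$, where $\mathcal H$ is the mean curvature operator of the graph. Zero is a solution, and there $\mathcal H=|\nabla w|>0$. So the right-hand side is smooth and uniformly elliptic near zero. Replacing $\mathcal H$ by $\max(\mathcal H,\epsilon_j)$ makes it globally defined and monotone, without altering it near zero or along $\varphi_j$. Wang's theorem bounds $\varphi_j$ in $C^{2,\alpha}$ uniformly in $j$. Interpolation and Schauder estimates give $\varphi_j\to0$ smoothly. Inverting $t\mapsto t+\varphi_j(y,t)$ shows that $v_j\to r$ smoothly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for weak flows]
By fact (c) and the continuity of $\lambda_0$, we may increase $s$ and $t$ slightly. We can thus assume that $w$ is smooth with $\nabla w\neq0$ near the boundary $\Sigma_s\sqcup\Sigma_t$ of the compact manifold $W=\{s\leq w\leq t\}$. Suppose $\lambda_0(\Sigma_s)>\lambda(s)$. Choose a compact interval $I$, containing $[s,t]$ in its interior, on which $q<1$. For large $j$, Proposition \ref{prop_regularized} applies to $w_j$ on $W$, giving metrics $\tilde g_j$ and vector fields $Y_j$ with $|Y_j|\leq C\epsilon_j$.

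\emph{Step 1:} We fix the metric near the boundary. By Lemma \ref{lemma_convergence}, on a neighborhood of $\partial W$ the fields $Y_j$ tend smoothly to zero, and $\tilde g_j$ tends smoothly to the metric $\tilde g$ of (\ref{eq_tilde}). Let $\zeta$ be a cutoff supported in this neighborhood and equal to 1 near $\partial W$. Put $g_j=\zeta\tilde g+(1-\zeta)\tilde g_j$. Since $R_{\tilde g}\geq0$, there are constants $\delta_j\to0$ such that $R_{g_j}\geq V_j$, where $V_j$ is defined by
$$V_j\,dV_{g_j}=\big(\Div_g((1-\zeta)Y_j)-\delta_j\big)\,dV_g.$$
Integrating by parts gives, for all $v,\varphi\in H^1(W)$,
\begin{equation}
\label{eq_small}
\left|\int_WV_j\,v\varphi\,dV_{g_j}\right|\leq o(1)\,\|v\|_{H^1}\|\varphi\|_{H^1}.
\end{equation}

\emph{Step 2:} We remove the error. The $g_j$ are uniformly equivalent to $g$. By (\ref{eq_small}) and the Poincar\'e inequality, $-c_n\Delta_{g_j}+V_j$ is uniformly coercive on $H^1_0(W)$ for large $j$. Let $u_j$ be the smooth solution of
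$$-c_n\Delta_{g_j}u_j+V_ju_j=0\ \text{ in }W,\qquad u_j=1\ \text{ on }\partial W.$$
Testing with the negative part of $u_j$ shows $u_j\geq0$, and then $u_j>0$ by the strong maximum principle. Testing with $u_j-1$ and using (\ref{eq_small}) shows $u_j\to1$ in $H^1$. Near $\partial W$ we have $g_j=\tilde g$ and $V_j\to0$ smoothly. So $u_j\to1$ smoothly there, by boundary elliptic estimates.

The metric $u_j^{4/(n-2)}g_j$ has scalar curvature $u_j^{-4/(n-2)}(R_{g_j}-V_j)\geq0$, and its boundary data converge smoothly to those of $\tilde g$. The critical parameters of its two ends therefore converge to $\lambda_0(\Sigma_s)/\lambda(s)>1$ and $\lambda_0(\Sigma_t)/\lambda(t)$. The cobordism property gives (\ref{eq_goal}).
\end{proof}

\subsection{The flow out of black holes}
Along the flow out of a single outermost minimal sphere in a 3-manifold, the Hawking mass starts at the mass of that black hole. The corresponding statement for $m$ counts all the black holes at once.

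\begin{thm}
\label{thm_horizon}
Let $\Sigma_t$ be the weak flow in a manifold $M$ of nonnegative scalar curvature whose boundary is minimal and outer-minimizing, and possibly disconnected. At every smooth time,
$$m(\Sigma_t)\geq\frac12\left(\frac{|\partial M|}{\omega_k}\right)^\theta.$$
\end{thm}
\begin{proof}
As before, assume the flow is classical near $\Sigma_t$. Take any $q_0\in(0,1)$. Repeat Step 1 above on $W=\{w\leq t\}$, with $\zeta$ supported near $\Sigma_t$ only.

We claim that the outward mean curvature $H_j$ of $\partial M$ in $g_j$ tends uniformly to zero. In the notation of Proposition \ref{prop_regularized}, $\ol g-g$ is a smooth multiple of $X^\flat\otimes X^\flat$, and $X$ is normal along $\partial M$. In Fermi coordinates, the mixed components of $\ol g$ thus vanish on $\partial M$, and its tangential components agree with those of $g$ to first order. So $\partial M$ is minimal for $\ol g$. Let $e$ be its $g$-unit normal. Minimality and $\Div X=h$ give $\langle\nabla_eX,e\rangle=h$, and hence $|e(\sigma^2)|=|e(|X|^2)|\leq2h$. It follows that $|e(\beta+\eta)|\leq Ch$. By (\ref{eq_conformal}), $|H_j|\leq Ch$, which tends to zero on $\partial M$ by fact (a).

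Now repeat Step 2 with the boundary conditions $u_j=1$ on $\Sigma_t$ and $\frac{c_n}{2}\partial_\nu u_j+H_ju_j=0$ on $\partial M$. By the trace inequality, the new boundary integrals, which involve $Y_j$ and $H_j$, also satisfy the bound (\ref{eq_small}). Every component of $W$ meets $\Sigma_t$, since $M$ is connected and noncompact, so the Poincar\'e inequality still applies. The Hopf lemma gives $u_j>0$ on $\partial M$. The resulting metrics make $\partial M$ minimal, and so are valid fill-ins of data converging to $(\Sigma_t,b^2\gamma_t,\lambda H/b)$. Thus $1-\lambda_0(\Sigma_t)^{-2}\geq q_0e^{-\theta t}$. Let $q_0\to1$ and use $|\Sigma_t|=e^t|\partial M|$.
\end{proof}

\section{Examples}
\label{sec_examples}
In this section $n=3$.

\emph{Schwarzschild, centered spheres:} For $g=(1-2m/r)^{-1}dr^2+r^2g_{S^2}$, the coordinate spheres move by inverse mean curvature and have constant mass $m$. With $q=2m/r$, the metric (\ref{eq_tilde}) is $dr^2+(r-2m)^2g_{S^2}$. So the deformation turns Schwarzschild space into Euclidean space, and shrinks the horizon to a point.

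\emph{Other outward motions:} Theorem \ref{thm_main} fails for general speeds. Let $\Sigma_0\subset\R^3$ be a non-round prolate spheroid. Move it outward with speed $f>0$ through convex surfaces $(\Sigma_t,\gamma_t)$ with mean curvature $H_0$ and Gauss curvature $K$. On a short collar consider $\mu^2f^2dt^2+\gamma_t$, where $\mu=2$ at $t=0$. By (\ref{eq_foliation}), we can choose $\partial_t\mu$ so that the scalar curvature at $t=0$ is a small constant $\delta>0$. The leaves now have mean curvature $H=H_0/\mu$. Lemma \ref{lemma_glue}, applied to the solid spheroid, extends the collar to a ball of positive scalar curvature.

Let $x(t)=\int_{\Sigma_t}H/\int_{\Sigma_t}H_0$. The Shi--Tam theorem gives $\lambda_0(\Sigma_t)\leq1/x$ (see \cite[section 3]{jauregui}), so
$$m(\Sigma_t)\leq \ol m(t):=\sqrt{|\Sigma_t|/16\pi}\,(1-x^2).$$
Equality holds at $t=0$, because the solid spheroid fills in $(\Sigma_0,\gamma_0,2H)$. Under a motion with speed $F$, $\frac{d}{dt}\int H=\int F(K+\det A-R/2)$. At $t=0$, the derivatives of $\int H$ and $\int H_0$ are therefore $\frac52\int fK-\delta\int f$ and $2\int fK$. This gives
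$$\frac{\ol m'(0)}{\ol m(0)}=\int_{\Sigma_0}f\left(\frac{H_0}{2|\Sigma_0|}-\frac{2K}{\int H_0}\right)+O(\delta).$$
At a tip, $4K=H_0^2$ and $H_0$ exceeds its average, so the expression in parentheses is negative. Concentrate $f$ there, and then take $\delta$ small. We get $m(\Sigma_t)<m(\Sigma_0)$ for small $t>0$.

\subsection{A static vacuum ball of positive mass}
Recall that a 3-manifold is \emph{static vacuum} if there is a harmonic function $u$, positive in the interior, with $\Hess u=u\Ric$. Jauregui proved that regions of zero mass are static vacuum, and left the converse open. It is false.

\begin{thm}
\label{thm_static}
The exterior Schwarzschild manifold of positive mass contains a smooth closed 3-ball, disjoint from the horizon, whose boundary has positive Gauss curvature, positive mean curvature, and positive mass.
\end{thm}
In particular, the lemma on off-center balls in \cite[section 5]{jauregui} needs a further hypothesis. Its proof replaces the ball by another fill-in, and asserts that the least-area enclosure of the new boundary contains the old horizon. But the enclosure may leave the horizon and pass through the replaced region.

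The idea is to begin with a ball resting on the horizon along a disk, and to push a thin spike through the disk. This creates area to second order. The accompanying change in mean curvature costs nothing, because $u$ vanishes on the horizon. Restoring the boundary metric then releases positive scalar curvature.

\begin{proof}
After scaling, the doubled Schwarzschild metric is $g=dz^2+\rho(z)^2g_{S^2}$, where $\rho(0)=1$, $\rho'(0)=0$, and $\rho''=1/(2\rho^2)$. The exterior is $\{z>0\}$, and $u=\rho'$.

\emph{Step 1:} We construct a ball $\Omega\subset\{z\geq0\}$ whose boundary $\Sigma$ has $K>0$ and $H\geq0$, $H\not\equiv0$, and contains an open disk $D$ of the horizon. Let $B\subset\R^2\times[0,\infty)$ be a smooth convex body of revolution whose boundary contains the unit disk of $\R^2$, continues as the graph of $\phi(r)=e^{-1/(r-1)}$, and has positive principal curvatures off the closed disk. Using $z$ and normal coordinates on $S^2$, put $\Omega=\delta B$.

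In the rescaled coordinates, the principal curvatures near the rim are positive multiples of
$$\phi''+O(\phi)\qquad\text{and}\qquad\delta\cot(\delta r)\,\phi'+O(\phi),$$
uniformly for small $\delta$. So they are positive on a fixed band $1<r<r_0$. Nearly horizontal planes have positive sectional curvature, so, after decreasing $r_0$, we have $K>0$ on this band and on $\ol D$. On the rest of $\Sigma$, both $K$ and $H$ are positive for small $\delta$, because $\delta^{-2}g$ converges to the Euclidean metric. Fix such a $\delta$.

\emph{Step 2:} We choose a first-order deformation. For a metric $g'$ on $\Omega$, let $\mathcal P(g')$ be the triple consisting of its scalar curvature, boundary metric, and boundary mean curvature. Let $L$ be the linearization of $\mathcal P$ at $g$. By Lemma \ref{lemma_linear} in appendix \ref{appendix_linear}, the range of $L$ is the kernel of
\begin{equation}
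\label{eq_Lambda}
\Lambda(a,\tau,\chi)=\int_\Omega ua+2\int_\Sigma u\chi-\int_\Sigma\langle(\partial_\nu u)\gamma-uA,\tau\rangle.
\end{equation}

Take a conformal coordinate $y$ on part of $D$, and a cutoff $\zeta\geq0$ supported in $|y|<\frac12$ and equal to 1 near $y=0$. For $0<\ell<\frac12$, let $\varphi=-\zeta\log(|y|^2+\ell^2)\geq0$. Then $\|\varphi\|_{H^1}\to\infty$ as $\ell\to0$. Since $\log(|y|^2+\ell^2)$ is subharmonic, $-\Delta\varphi+\varphi$ is bounded below independently of $\ell$. So we can fix $\chi\in C_c^\infty(D)$ with
$$\chi-\Delta\varphi+\varphi\geq0\qquad\text{for all }\ell.$$
As $u=0$ on $D$, there is a tensor $\xi$ with $L\xi=(0,0,\chi)$. Extend it smoothly beyond $\Omega$.

Let $\Psi_t$ be the flow of a vector field equal to $-\varphi\,\partial_z$ near $D$ and to zero near $\Sigma\sm D$. Put $g_t=\Psi_t^*(g+t\xi)$ on $\Omega$. The disk $D$ is totally geodesic, with $\nu=-\partial_z$ and $\Ric(\nu,\nu)=-1$. Hence
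$$\mathcal P(g_t)=(0,\gamma,H)+t\,(0,0,\chi-\Delta\varphi+\varphi)+t^2Q+O(t^3)$$
for some triple $Q$.

\emph{Step 3:} We show that $\Lambda(Q)>0$ for small $\ell$. The first entry of $Q$ does not depend on $\varphi$, since $g$ is scalar-flat and the linearized scalar curvature of $\xi$ vanishes to infinite order on $\Omega$. The other entries depend on $\varphi$ only on $D$, where $u=0$ and $\partial_\nu u=-\frac12$. On $D$, the second entry is
$$d\varphi\otimes d\varphi+\tfrac12\varphi^2\gamma+(\text{terms linear in $\varphi$ and $d\varphi$}),$$
where the linear terms have coefficients determined by $\xi$. Therefore
$$\Lambda(Q)\geq\tfrac12\|\varphi\|_{H^1}^2-C\|\varphi\|_{H^1}-C,$$
with $C$ independent of $\ell$. Fix $\ell$ so that this is positive.

\emph{Step 4:} Let $c=\Lambda(Q)/\Lambda(1,0,1)>0$, and solve $L\xi_2=(c,0,c)-Q$. Add to $g_t+t^2\xi_2$ a term of order $t^3$ so that the boundary metric is exactly $\gamma$. For small $t>0$, the resulting metric $\hat g$ has scalar curvature $ct^2+O(t^3)>0$, and boundary mean curvature strictly greater than $H$.

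Finally, move $\Sigma$ by mean curvature flow in $g$ for a short time. By the strong maximum principle, the new surface has positive mean curvature and bounds a ball in the interior of $\Omega$. Its data $(\gamma',H')$ are smoothly close to $(\gamma,H)$, so its Gauss curvature is positive. A small perturbation of $\hat g$ induces $\gamma'$, has positive scalar curvature, and has boundary mean curvature strictly greater than $H'$. By Proposition \ref{prop_lambda}, $\lambda_0(\Sigma,\gamma',H')>1$.
\end{proof}

\section{Concluding remarks and open problems}
We have not settled the second problem of \cite{jauregui}, which asks whether the supremum defining $\lambda_0$ is attained. None of our arguments depends on its answer. Two further questions arise from Theorem \ref{thm_main}.

\begin{prob}
Determine the flows along which the mass is a positive constant.
\end{prob}
For classical flows with connected leaves and finite $\lambda_0$, we showed that the region swept out is scalar-flat with umbilic leaves. We do not know whether it must be a Schwarzschild annulus when $n=3$.

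\begin{prob}
Extend the mass to the nonsmooth leaves of the weak flow, in terms of their boundary data alone, so that it is monotone at all times.
\end{prob}

\appendix
\section{Curvature formulas}
For a metric $f^2dt^2+\gamma_t$ with unit normal $\nu=f^{-1}\partial_t$, the variation of mean curvature and the Gauss equation give
\begin{equation}
\label{eq_foliation}
R=R_{\gamma_t}-2f^{-1}\Delta_{\gamma_t}f-2\nu(H)-H^2-|A|^2.
\end{equation}
If $g'=e^{2\phi/k}g$ in dimension $k+1$, then
\begin{equation}
\label{eq_conformal}
e^{2\phi/k}R_{g'}=R_g-2\Delta\phi-\theta|d\phi|^2,\qquad e^{\phi/k}H_{g'}=H_g+\nu(\phi).
\end{equation}
Equivalently, for $g'=u^{4/(n-2)}g$ and $c_n=4k/(k-1)$,
$$u^{\frac{n+2}{n-2}}R_{g'}=-c_n\Delta u+R_gu,\qquad u^{\frac{n}{n-2}}H_{g'}=\tfrac{c_n}{2}\nu(u)+H_gu.$$
Last, if $G=\ol g+\psi^2(dz+\alpha)^2$ is independent of $z$, the Kaluza--Klein formula reads
\begin{equation}
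\label{eq_kk}
R_G=R_{\ol g}-2\psi^{-1}\Delta_{\ol g}\psi-\tfrac14\psi^2(d\alpha)_{ij}(d\alpha)^{ij}.
\end{equation}

\section{Linearized deformations with boundary data}
\label{appendix_linear}
Let $R'(\xi)=-\Delta\tr\xi+\Div\Div\xi-\langle\Ric,\xi\rangle$ be the linearized scalar curvature. We use the linear form of Corvino's local deformation theorem \cite{corvino}, as given by Delay \cite{delay}. If $U$ is a smooth precompact domain and $a\in C_c^\infty(U)$ is orthogonal to the kernel of the formal adjoint $R'^*$ on $U$, then $a=R'(\xi)$ for a smooth tensor $\xi$ supported in $\ol U$.

\begin{lemma}
\label{lemma_linear}
For the ball $\Omega$ in the proof of Theorem \ref{thm_static}, a smooth triple $(a,\tau,\chi)$ equals $L\xi$ for a smooth $\xi$ if and only if $\Lambda(a,\tau,\chi)=0$.
\end{lemma}
\begin{proof}
The linearized mean curvature is given by
$$2H'(\xi)=(d\tr\xi-\Div\xi)(\nu)-\Div_\Sigma\big(\xi(\nu,\cdot)|_{T\Sigma}\big)-\langle A,\xi\rangle.$$
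Integrating $uR'(\xi)$ by parts twice, and using the static equations, gives $\Lambda(L\xi)=0$.

For the converse, we may subtract elements of the range of $L$. Extending $\tau$ to a tensor on $\Omega$ reduces us to $\tau=0$. Write $g=dr^2+\gamma_r$ near $\Sigma$, and consider $\xi=2v(\gamma_r-dr^2)$. In the linearization of (\ref{eq_foliation}), the tangential Laplacians of $v$ coming from the first two terms cancel. Thus
$$R'(\xi)=-4\partial_r^2v+a_1\partial_rv+a_0v,\qquad H'(\xi)=2\partial_rv+Hv,$$
with smooth $a_0,a_1$. Solve the ordinary differential equation $R'(\xi)=a$ with $v=0$ and $2\partial_rv=\chi$ on $\Sigma$, and cut off away from $\Sigma$. This reduces us to a triple $(a,0,0)$, where $a$ is supported in a smaller open ball $U$ and $\int ua=0$.

It remains to check that $u$ spans the kernel of $R'^*$ on $U$. Since $g$ is scalar-flat, an element $v$ of this kernel satisfies $\Hess v=v\Ric$. The mixed components of this equation give locally $v=\rho(z)v_1+v_2(z)$, with $v_1$ a function on the sphere. The $zz$ component, $\partial_z^2v=-v/\rho^3$, forces $v_1$ to be constant. The tangential components then read $2\rho^2\rho'\,\partial_zv=v$, whose solutions are the multiples of $u=\rho'$.
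\end{proof}

\begin{thebibliography}{99}
\bibitem{allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.
\bibitem{bartnik_qs} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.
\bibitem{bi_zhu} Y. Bi and J. Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.
\bibitem{bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.
\bibitem{bray_khuri} H. Bray and M. Khuri, \emph{P.d.e.'s which imply the Penrose conjecture}, Asian J. Math. \textbf{15} (2011), 557--610.
\bibitem{bray_lee} H. Bray and D. Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. \textbf{148} (2009), 81--106.
\bibitem{bmn} S. Brendle, F. Marques, and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.
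\bibitem{corvino} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.
\bibitem{delay} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations \textbf{37} (2012), 1689--1716.
\bibitem{fhh} G. Frenck, B. Hanke, and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.
\bibitem{geroch} R. Geroch, \emph{Energy extraction}, Ann. New York Acad. Sci. \textbf{224} (1973), 108--117.
\bibitem{imcf} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.
\bibitem{jauregui} J. Jauregui, \emph{Fill-ins of nonnegative scalar curvature, static metrics, and quasi-local mass}, Pacific J. Math. \textbf{261} (2013), 417--444; arXiv:1106.4339.
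\bibitem{jmt} J. Jauregui, P. Miao, and L.-F. Tam, \emph{Extensions and fill-ins with non-negative scalar curvature}, Classical Quantum Gravity \textbf{30} (2013), 195007.
\bibitem{mantoulidis_miao} C. Mantoulidis and P. Miao, \emph{Total mean curvature, scalar curvature, and a variational analog of Brown--York mass}, Comm. Math. Phys. \textbf{352} (2017), 703--718.
\bibitem{openai} OpenAI, \emph{Boundary graph deformations for the spacetime Penrose inequality}, preprint (2026), github.com/openai/math.
\bibitem{savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.
\bibitem{shi_tam} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.
\bibitem{wang_wei} W. Wang and G. Wei, \emph{Diffusion and reaction in the quasi-spherical equation: mean curvature deformations for fill-ins}, arXiv:2609.13999.
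\bibitem{wang} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013), 671--697; arXiv:1111.5888.
\end{thebibliography}
\end{document}
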